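\documentclass{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb,hyperref}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\pa}{\partial}
\newcommand{\no}{\noindent}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Reversibility of Chordal SLE$(\kappa;\rho)$ Traces\\ from Hitting Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the chordal SLE$(\kappa;\rho)$ trace started from $(0;0^\pm)$ is reversible when $\kappa\in(0,4)$ and $\rho\ge(\kappa-4)/2$. Integrating one symmetric martingale in two orders shows that the trace and its inverted image hit every compact set with the same probability.
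\end{abstract}

\section{Introduction}

Zhan \cite{Z1} proved that SLE$(\kappa)$ is reversible for $\kappa\le4$ by coupling two traces that grow towards each other. A symmetric two-parameter martingale gives a coupling while the traces stay in disjoint sets. Such local couplings are then patched together, and a weak limit is taken in which the traces coincide. By this method Zhan \cite[Theorem 1.1]{Z2} and Dub\'edat \cite{Dub} obtained the following theorem, of which we give a simpler proof.

\begin{Theorem}\label{main}
Fix $\kappa\in(0,4)$, $\rho\ge(\kappa-4)/2$ and $\sigma\in\{+,-\}$, and write $W_0(z)=1/\overline z$. If $\beta$ is a chordal SLE$(\kappa;\rho)$ trace started from $(0;0^\sigma)$, then the curves $\beta(t)$ and $W_0(\beta(1/t))$, $0<t<\infty$, are equal in law up to a time-change.
\end{Theorem}

Several other proofs are known, in whole or in part. The case $\kappa=8/3$ follows from conformal restriction \cite{LSW}, and Werner and Wu \cite{WW} use loop soups for $\kappa>8/3$. For $\rho=0$, Lawler and Yearwood \cite{LY} replace the coupling by an interpolation and a quantitative estimate. The case $\rho>0$ can be reduced to $\rho=0$ by a conditioning argument of Werner \cite{Wer}. Miller and Sheffield \cite{MS} treat all $\rho>-2$, and two force points, with the Gaussian free field. Most recently, Xie \cite{Xie} deduced the result for all $\rho>-2$ from the restriction property of SLE$(\kappa;\rho)$ with Brownian loop weights and a uniqueness theorem for restriction measures. That theorem is proved by integrating against a measure on SLE arcs and then solving a moment problem for random conformal maps.

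Our argument is as follows. Take independent traces $\beta_1$ and $\beta_2$, so that $\beta_1$ grows from $0$ and $W_0(\beta_2)$ grows from $\infty$. When either curve is frozen, the symmetric martingale $M$ steers the other one to its tip. Let $A$ be a compact set and $A'$ a neighborhood of $A$. Stop $\beta_1$ at the time $\tau_1$ when it hits $A$, and $W_0(\beta_2)$ at the time $\tau_2$ when it hits $A'$. A curve steered to a point of $A$ must enter $A'$ before it arrives. So integrating first over $\beta_2$ gives the equality, and integrating first over $\beta_1$ gives the inequality, in
\begin{equation}\label{idea}
\PP[\beta_1\text{ hits }A]=\EE[M(\tau_1,\tau_2)]\le\PP[W_0(\beta_2)\text{ hits }A'].
\end{equation}
Shrinking $A'$ to $A$ and using symmetry, we find that the two curves have the same hitting probabilities, and hence the same law. The details are in the last section.

Thus no global coupling, uniform bound on $M$, or uniqueness theorem is needed. From SLE theory we use only the Rohde--Schramm theorem on the standard trace and the usual formula for the conformal image of a Loewner chain. We assume neither the reversibility of SLE$(\kappa)$, which is the case $\rho=0$, nor any restriction property, nor the transience of SLE$(\kappa;\rho)$.

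The intermediate process of Section \ref{inter} and the martingale of Section \ref{mart} are due to Zhan \cite{Z2}; see also \cite{Dub}. We derive what we need about them from scratch, and write $M$ in a M\"obius invariant form in the spirit of \cite{Dub}. The Riccati argument and the use of $\ln R$ in Section \ref{inter} are adapted from \cite[Section 3]{Z2}, and Theorem \ref{ac} is known; see Wu \cite{Wu}. Identifying a random curve by its hitting probabilities is a familiar device \cite{LSW}, and Xie also uses Tonelli's theorem with a second SLE, for different test curves. To our knowledge, the stopping argument (\ref{idea}) is new.

\section{Preliminary}

Throughout, $\kappa$ and $\rho$ are as in Theorem \ref{main}, and
$$\nu=2-\frac\kappa2>0,\qquad \alpha=\frac{6-\kappa}{2\kappa},\qquad \lambda=(8-3\kappa)\alpha,\qquad \delta=\frac{\rho(\rho+2\nu)}{4\kappa}.$$
The hypothesis on $\rho$ reads $\rho\ge-\nu$. The letter $B$ denotes a standard Brownian motion.

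By a {\it slit} we mean a simple curve $\beta$ that starts at $0$, afterwards lies in the upper half-plane $\HH$, and is parametrized by half-plane capacity. Its lifetime may be finite or infinite. The conformal map $\vphi_t:\HH\setminus\beta((0,t])\to\HH$ with $\vphi_t(z)=z+2t/z+O(z^{-2})$ at $\infty$ solves $\pa_t\vphi_t=2/(\vphi_t-\xi(t))$, where $\xi(t)=\vphi_t(\beta(t))$ is the driving function. We put
$$p(t)=\vphi_t(0^+),\qquad X(t)=p(t)-\xi(t).$$
Stopping times refer to the natural filtration $(\F_t)$ of the slit.

Rohde and Schramm \cite[Theorems 5.1, 6.1, 7.1]{RS} proved that, for $\kappa\le 4$, the function $\sqrt\kappa B$ a.s.\ drives a slit that tends to $\infty$. We combine this with a standard consequence of Girsanov's theorem \cite{RY}.

\begin{Lemma}\label{girsanov}
If $b$ is progressively measurable and $\int_0^\infty b^2dt<\infty$ a.s., then $\sqrt\kappa B(t)+\int_0^t b\,ds$ a.s.\ drives a slit that tends to $\infty$.
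\end{Lemma}
{\bf Proof.} Switch off the drift when $\int_0^tb^2ds$ reaches $n$. The resulting process has a law equivalent to that of $\sqrt\kappa B$, and it agrees with the given one with probability tending to $1$ as $n\to\infty$. $\Box$

\vskip 3mm

The chordal SLE$(\kappa;\rho)$ process started from $(0;0^+)$ is defined by
\begin{equation}\label{rho}
d\xi=\sqrt\kappa\,dB-\frac\rho X\,dt,\qquad dp=\frac2X\,dt,\qquad \xi(0)=p(0)=0,
\end{equation}
where $X/\sqrt\kappa$ is a Bessel process of dimension $1+2(\rho+2)/\kappa\ge2$. Thus $X(t)>0$ for $t>0$, and the process is scale invariant. Its trace is a slit with infinite lifetime: apply Lemma \ref{girsanov} on intervals $[\eps,t]$, and note that the hull at time $\eps$ shrinks to $0$ as $\eps\to0$. The case $0^-$ is its mirror image under $z\mapsto-\overline z$. This map commutes with $W_0$, so we only consider $0^+$.

Next we recall how a slit behaves under a conformal map; see \cite[Section 5]{LSW} or \cite[Section 4.6]{Law}. Let $H\subset\HH$ be a simply connected domain that agrees with $\HH$ near $0$, and let $\Phi:H\to\HH$ be conformal with $\Phi(0)=0$. As long as $\beta((0,t])\subset H$, let $2u(t)$ be the capacity of $\Phi(\beta((0,t]))$ and $\til\vphi_t$ its normalized map, and put
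$$\psi_t=\til\vphi_t\circ\Phi\circ\vphi_t^{-1},\qquad \til\xi(t)=\psi_t(\xi(t)).$$
By reflection, $\psi_t$ is analytic near $[\xi(t),p(t)]$, and it depends continuously on $t\ge0$. In the time $u$, the image slit is driven by $\til\xi$. Moreover,
\begin{equation}\label{image}
u'(t)=\psi_t'(\xi(t))^2,\qquad
\pa_t\psi_t(z)=\frac{2u'(t)}{\psi_t(z)-\til\xi(t)}-\frac{2\psi_t'(z)}{z-\xi(t)}.
\end{equation}
At $z=\xi(t)$ this gives $\pa_t\psi=-3\psi''$ and $\pa_t\psi'=\psi''^2/(2\psi')-4\psi'''/3$. Let $\Sch\psi=\psi'''/\psi'-\frac32(\psi''/\psi')^2$ be the Schwarzian derivative, and set
$$q_1=\Big(3-\frac\kappa2\Big)\frac{\psi_t''(\xi(t))}{\psi_t'(\xi(t))},\qquad
L_1=\psi_t'(\xi(t))^\alpha\exp\Big(\frac\lambda6\int_0^t\Sch\psi_s(\xi(s))\,ds\Big).$$
If $\xi$ is a continuous semimartingale with $d\langle\xi\rangle=\kappa\,dt$, It\^o's formula then yields
\begin{equation}\label{L1}
d\til\xi=\psi_t'(\xi(t))\,(d\xi-q_1\,dt),\qquad \frac{dL_1}{L_1}=\frac{q_1}\kappa\,d\xi.
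\end{equation}

\section{Intermediate SLE$(\kappa;\rho)$ Process}\label{inter}

Write $\theta=x\frac d{dx}$, and for $0<x<1$ define
$$U(x)={}_2F_1\Big(\frac{2\rho}\kappa,-\frac{2\nu}\kappa;1+\frac{2\rho+2\nu}\kappa;x\Big),\qquad V(x)=x^{\rho/\kappa}U(x),\qquad G=\kappa\,\frac{\theta V}V.$$
The series $U$ is analytic in the unit disc, with $U(0)=1$. It satisfies the hypergeometric equation $\kappa\theta(\kappa\theta+2\rho+2\nu)U=x(\kappa\theta+2\rho)(\kappa\theta-2\nu)U$, which in terms of $V$ is
\begin{equation}\label{ode}
\frac\kappa2\,\theta^2V+\nu\,\frac{1+x}{1-x}\,\theta V=2\delta V.
\end{equation}

\begin{Lemma}\label{bounds}
On $(0,1)$ we have $V>0$ and $-\nu<G<|\rho|+1$.
\end{Lemma}
{\bf Proof.} Up to the first zero of $V$, equation (\ref{ode}) gives
$$\kappa xG'=(\rho+\nu)^2-(G+\nu)^2-\frac{4\nu x}{1-x}\,G.$$
The bounds hold for small $x>0$, because $G(0)=\rho$, and $G'(0)=4\nu^2/\kappa>0$ in the case $\rho=-\nu$. The right side is positive when $G=-\nu$ and negative when $G=|\rho|+1$, so $G$ cannot reach either value. A zero of $V$ would be a pole of $G$, so there is none. $\Box$

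\vskip 3mm

Given $0<x<y$ and a driving function $\xi$ with $\xi(0)=0$, put
$$Y_1=\vphi_t(x)-\xi,\qquad Y_2=\vphi_t(y)-\xi,\qquad R=\frac{Y_1}{Y_2},\qquad \Delta=\frac1{Y_1}-\frac1{Y_2}.$$
Suppose that $\xi$ is a continuous semimartingale with $d\langle\xi\rangle=\kappa\,dt$. Then $d\ln Y_j=-d\xi/Y_j+\nu\,dt/Y_j^2$, and so
\begin{equation}\label{lnR}
d\ln R=-\Delta\,d\xi+\nu\,\frac{1+R}{1-R}\,\Delta^2dt.
\end{equation}
By (\ref{ode}) and It\^o's formula,
\begin{equation}\label{L2}
L_2=V(R)\exp\Big(-2\delta\int_0^t\Delta^2ds\Big)\quad\text{satisfies}\quad \frac{dL_2}{L_2}=-\frac{G(R)\Delta}\kappa\,d\xi.
\end{equation}
The {\it intermediate SLE$(\kappa;\rho)$ process} with force points $x$ and $y$ is defined by
\begin{equation}\label{sde}
d\xi=\sqrt\kappa\,dB-G(R)\Delta\,dt.
\end{equation}
This is an equation for $(Y_1,Y_2)$ with smooth coefficients on $\{0<Y_1<Y_2\}$. It has a pathwise unique solution up to an explosion time $\zeta$.

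\begin{Theorem}\label{ac}
Almost surely $\zeta=\infty$, and the solution of (\ref{sde}) drives a slit that tends to $\infty$.
\end{Theorem}
{\bf Proof.} By (\ref{lnR}), (\ref{sde}) and $G>-\nu$, the drift of $\ln R$ is positive. Since $\ln R<0$, its local martingale part is bounded above, and therefore has finite quadratic variation. That is, $\int_0^\zeta\Delta^2dt<\infty$ a.s. As $G$ is bounded, Lemma \ref{girsanov} applies with $b=-G(R)\Delta\,{\bf 1}_{t<\zeta}$. A slit never swallows $x$ or $y$, so $(Y_1,Y_2)$ cannot leave $\{0<Y_1<Y_2\}$ in finite time. Hence $\zeta=\infty$. $\Box$

\section{Martingales}\label{mart}

Let $\beta_1$ and $\beta_2$ be slits. The objects $\vphi_j,\xi_j,p_j,X_j$ belong to $\beta_j$ and are evaluated at time $t_j$. Let $\mathcal D$ be the set of $(t_1,t_2)\in(0,\infty)^2$ for which $\beta_1((0,t_1])$ and $W_0(\beta_2((0,t_2]))$ are disjoint. For such a pair, removing these two arcs from $\HH$ leaves a simply connected domain. Let $F$ map it conformally onto $\HH$, and put
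$$f_1=F\circ\vphi_1^{-1},\qquad f_2=F\circ W_0\circ\vphi_2^{-1}.$$
By reflection, $f_j$ has real analytic boundary values near $[\xi_j,p_j]$, with values in $\R\cup\{\infty\}$. With $w_j=f_j(\xi_j)$ and $o_j=f_j(p_j)$, define
$$N=\frac{|f_1'(\xi_1)f_2'(\xi_2)|}{(w_1-w_2)^2},\qquad
D=\frac{|f_1'(p_1)f_2'(p_2)|}{(o_1-o_2)^2},\qquad
R=\frac{(o_1-w_1)(o_2-w_2)}{(o_2-w_1)(o_1-w_2)}.$$
These quantities and $\Sch f_j(\xi_j)$ are unchanged when $F$ is followed by a M\"obius map. So they do not depend on $F$, and they make sense when one of the four points is $\infty$. We will see in (\ref{coords}) that $0<R<1$. Define
\begin{equation}\label{M}
M(t_1,t_2)=N^\alpha D^\delta\,\frac{V(R)}{(X_1X_2)^{\rho/\kappa}}\,\exp\Big(-2\lambda\int_0^{t_1}\!\!\int_0^{t_2}N(s_1,s_2)^2\,ds_2\,ds_1\Big)
\end{equation}
on $\mathcal D$. For all other $(t_1,t_2)\in(0,\infty]^2$, set $M=0$.

If the two slits and their times are exchanged, we may use $-\overline{F\circ W_0}$ in place of $F$. The boundary values $(f_1,f_2)$ then become $(-f_2,-f_1)$. Hence {\it $N$, $D$, $R$ and $M$ are symmetric in the two slits}.

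For the rest of this section we fix $\beta_2$ and $t_2>0$, and drop the subscript $1$ from $\beta_1,t_1,\xi_1,p_1,X_1$. Let $\eta=W_0(\beta_2((0,t_2]))$, and call $W_0(\beta_2(t_2))$ its tip. Let $T\le\infty$ be the time at which $\beta$ reaches $\eta$, and write $M(t)=M(t,t_2)$. The map
$$\Phi=W_0\circ(\vphi_2-\xi_2)\circ W_0$$
is conformal from $\HH\setminus\eta$ onto $\HH$. It sends the tip to $\infty$, and $\Phi(z)=z+O(z^2)$ at $0$. We use the notation of (\ref{image}) for this $\Phi$, and choose $F=\til\vphi_t\circ\Phi$. Then
$$f_1=\psi_t,\qquad f_2(\xi_2+v)=\til\vphi_t(1/v)=\frac1v+2u(t)v+O(v^2)\quad(v\in\R,\ v\to0).$$
Put $y=1/X_2$, $Y_1=\psi_t(p)-\til\xi$, $Y_2=\til\vphi_t(y)-\til\xi$ and $\Delta=1/Y_1-1/Y_2$. Since $\psi_t(p)=\til\vphi_t(0^+)$, we have $0<Y_1<Y_2$ for $0<t<T$. Reading off the definitions, we get
\begin{equation}\label{coords}
N=\psi_t'(\xi),\qquad D=\frac{y^2\,\psi_t'(p)\,\til\vphi_t'(y)}{(Y_2-Y_1)^2},\qquad R=\frac{Y_1}{Y_2}.
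\end{equation}
The expansion of $f_2$ gives $\Sch f_2(\xi_2)=-12u(t)=-12\int_0^tN(s,t_2)^2ds$. By symmetry,
\begin{equation}\label{schwarz}
\Sch\psi_t(\xi(t))=\Sch f_1(\xi_1)=-12\int_0^{t_2}N(t,s)^2ds.
\end{equation}
In particular, $M(t)$ is positive, finite and continuous on $(0,T)$. As $t\to0$ we have $\psi_t\to\Phi$ near $0$, so $N$, $D$, $Y_1/X$ and $Y_2/y$ all tend to $1$, while $R\to0$. Since $V(R)(XX_2)^{-\rho/\kappa}=U(R)\,(yY_1/(XY_2))^{\rho/\kappa}$, we conclude that $M$ extends continuously to $t=0$ with $M(0)=1$.

From now on, $\beta$ is an SLE$(\kappa;\rho)$ trace as in (\ref{rho}), with law $\PP$. Let $q_1$ be as in (\ref{L1}), and put
$$q_2=-G(R)\Delta N,\qquad q_3=\rho/X.$$
By (\ref{rho}) and (\ref{L1}),
\begin{equation}\label{xitil}
d\til\xi=N\big(\sqrt\kappa\,dB-(q_1+q_3)\,dt\big).
\end{equation}

\begin{Lemma}\label{local}
On $(0,T)$ we have $dM=M\,(q_1+q_2+q_3)\,dB/\sqrt\kappa$.
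\end{Lemma}
{\bf Proof.} We work on $[\eps,T)$, with time integrals starting from $\eps>0$. From (\ref{image}) and the Loewner equation,
$$d\ln\psi_t'(p)=\frac{2dt}{X^2}-\frac{2du}{Y_1^2},\qquad d\ln\til\vphi_t'(y)=-\frac{2du}{Y_2^2},\qquad d\ln(Y_2-Y_1)=-\frac{2du}{Y_1Y_2}.$$
Thus $d\ln D=2X^{-2}dt-2\Delta^2du$. Together with (\ref{schwarz}), this shows that $M$ equals $L_1L_2L_3$ up to an $\F_\eps$-measurable factor. Here $L_1$ is the process in (\ref{L1}), $L_2$ is the process (\ref{L2}) for the image slit in its own time $u$, and
$$L_3=X^{-\rho/\kappa}\exp\Big(2\delta\int_\eps^tX^{-2}ds\Big).$$
We use (\ref{L1}) for $L_1$, then (\ref{L2}) and (\ref{xitil}) for $L_2$, and $d\ln X=-\sqrt\kappa\,dB/X+(\rho+\nu)\,dt/X^2$ for $L_3$. This gives
$$\frac{dL_1}{L_1}=\frac{q_1\,dB}{\sqrt\kappa}-\frac{q_1q_3}\kappa\,dt,\qquad
\frac{dL_2}{L_2}=\frac{q_2\,dB}{\sqrt\kappa}-\frac{q_2(q_1+q_3)}\kappa\,dt,\qquad
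\frac{dL_3}{L_3}=\frac{q_3\,dB}{\sqrt\kappa}.$$
In the product rule, the three covariations add up to $(q_1q_2+q_1q_3+q_2q_3)\,dt/\kappa$, which cancels the drifts. $\Box$

\begin{Theorem}\label{mass}
There is a probability measure $\QQ_\eta$ on slits that stay in $\HH\setminus\eta$ for $0<t<T$ and converge to the tip of $\eta$ as $t\to T$, such that for every stopping time $\tau>0$,
$$\EE[M(\tau)]=\QQ_\eta[\tau<T].$$
\end{Theorem}
{\bf Proof.} For $n\ge1$, let $T_n$ be the first time at which $t+M(t)+1/\dist(\beta(t),\eta)$ exceeds its initial value by $n$. Then $0<T_n<T$ and $T_n\uparrow T$. This holds for the SLE trace, and also for any slit that ends at the tip of $\eta$. The process $M(t\wedge T_n)$ is bounded and continuous. By Lemma \ref{local} it is a martingale on $[\eps,\infty)$ for every $\eps>0$, hence on $[0,\infty)$. So $\QQ^n=M(T_n)\,\PP$ is a probability measure on $\F_{T_n}$, and it agrees with $\QQ^1$ on $\F_{T_1}$.

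Define $\QQ_\eta$ as follows. Sample $\beta$ up to $T_1$ from $\QQ^1$. Then continue it so that the remainder of $\Phi(\beta)$, after being mapped out by $\til\vphi_{T_1}-\til\xi(T_1)$, is an intermediate SLE$(\kappa;\rho)$ trace with force points $Y_1(T_1)$ and $Y_2(T_1)$. By Theorem \ref{ac}, $\Phi(\beta)$ is a simple curve in $\HH$ that tends to $\infty$. So $\beta$ avoids $\eta$ and converges to its tip.

By Lemma \ref{local} and Girsanov's theorem, $d\widehat B=dB-(q_1+q_2+q_3)\,dt/\sqrt\kappa$ is a Brownian increment on $[T_1,T_n]$ under $\QQ^n$. There (\ref{xitil}) becomes
$$d\til\xi=\sqrt\kappa\,N\,d\widehat B-G(R)\Delta\,N^2dt.$$
Since $du=N^2dt$, this is equation (\ref{sde}) in the time $u$. By uniqueness for (\ref{sde}), $\QQ^n=\QQ_\eta$ on $\F_{T_n}$. Optional stopping now gives
$$\EE[M(\tau);\tau\le T_n]=\EE[M(T_n);\tau\le T_n]=\QQ_\eta[\tau\le T_n].$$
Let $n\to\infty$. The events $\{\tau\le T_n\}$ increase to $\{\tau<T\}$, and $M(\tau)=0$ off this event. $\Box$

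\section{Hitting Probabilities}

Let $\beta_1$ and $\beta_2$ be independent SLE$(\kappa;\rho)$ traces started from $(0;0^+)$.

\begin{Theorem}\label{key}
Let $A'\subset\overline\HH$ be compact, and let $\tau_2$ be the first time at which $W_0(\beta_2)$ hits $A'$. Let $\tau_1>0$ be a stopping time for $\beta_1$ such that $\beta_1(\tau_1)$ is an interior point of $A'$ whenever $\tau_1<\infty$. Then, with $\eta=W_0(\beta_2((0,\tau_2]))$,
\begin{equation}\label{identity}
\PP[\tau_1<\infty]=\EE\big[\QQ_\eta[\tau_1<T];\,\tau_2<\infty\big].
\end{equation}
In particular, $\PP[\tau_1<\infty]\le\PP[\tau_2<\infty]$.
\end{Theorem}
{\bf Proof.} We compute $\EE[M(\tau_1,\tau_2)]$ in two ways, by Tonelli's theorem. Note that $\tau_2>0$, since $A'$ is bounded. Fixing $\beta_2$ and applying Theorem \ref{mass} gives the right side of (\ref{identity}).

Now fix $\beta_1$. If $\tau_1=\infty$, then $M(\tau_1,\tau_2)=0$. Otherwise let $\eta'=W_0(\beta_1((0,\tau_1]))$. By the symmetry of $M$ and Theorem \ref{mass}, the integral of $M(\tau_1,\tau_2)$ over $\beta_2$ is $\QQ_{\eta'}[\tau_2<T]$. Under $\QQ_{\eta'}$, the curve $W_0(\beta_2(t))$ converges to $\beta_1(\tau_1)$ as $t\to T$. This point is interior to $A'$, so the curve hits $A'$ strictly before $T$. Thus $\QQ_{\eta'}[\tau_2<T]=1$, and we obtain the left side of (\ref{identity}). $\Box$

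\begin{Corollary}\label{transient}
Almost surely $\beta_1(t)\to\infty$ as $t\to\infty$.
\end{Corollary}
{\bf Proof.} For $0<r<1$, let $\tau^r$ be the first time at which $|\beta_1|\le r$ after $|\beta_1|$ has reached $1$. Apply (\ref{identity}) with $\tau_1=\tau^r$ and $A'=\{z\in\overline\HH:|z|\le1\}$. A slit that converges to a point of $\HH$ does not come back arbitrarily close to $0$. So $\QQ_\eta[\tau^r<T]\to0$ as $r\to0$, and by dominated convergence $\PP[\tau^r<\infty]\to0$. By scaling, for any $k>0$, this is also the probability that $\beta_1$ returns to $\{|z|\le k\}$ after reaching $\{|z|=k/r\}$. It does reach that circle, since its capacity is unbounded. Hence $\liminf_{t\to\infty}|\beta_1(t)|\ge k$ a.s. $\Box$

\vskip 4mm

\no{\bf Proof of Theorem \ref{main}.} Let $\Gamma=\beta((0,\infty))$. By Corollary \ref{transient}, $\Gamma$ and $W_0(\Gamma)$ are closed subsets of $\HH$. Let $A\subset\HH$ be compact. Apply Theorem \ref{key} with $\tau_1$ the hitting time of $A$, and $A'$ the closed $\eps$-neighborhood of $A$. Letting $\eps\to0$, we get
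$$\PP[\Gamma\cap A\ne\emptyset]\le\PP[W_0(\Gamma)\cap A\ne\emptyset].$$
Since $W_0$ is an involution, the same inequality for $W_0(A)$ is the opposite inequality for $A$. So equality holds for every compact $A\subset\HH$. The events of avoiding a compact set form a $\pi$-system that generates the Borel $\sigma$-algebra on the closed subsets of $\HH$. Therefore $\Gamma$ and $W_0(\Gamma)$ have the same law.

These sets are the images of $\beta(t)$ and $W_0(\beta(1/t))$, $0<t<\infty$, which are both simple curves in $\HH$ from $0$ to $\infty$. Such a curve is determined by its image up to a time-change. Its capacity parametrization is a Borel function of the image, because an injective Borel map between standard Borel spaces has a Borel inverse. So the two curves have the same law up to a time-change. $\Box$

\end{document}
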